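\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\OO{\mathcal O}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\M{\operatorname{M}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\iv[1]{\llbracket #1\rrbracket}

\title[Torus fixed loci in arbitrary multiplicity]{Torus fixed loci in the moduli spaces of plane sheaves of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
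For all coprime $d$ and $\chi$, we classify the components of the torus fixed locus of the moduli space of stable sheaves on $\PP^2$ with Hilbert polynomial $dm+\chi$, and we compute their integral homology. We prove that the fixed locus has dimension at most $\lfloor d^2/12\rfloor$. This is its exact dimension when $d/10+C\le\chi\le 9d/10-C$, for an absolute constant $C$. For every $\chi$ the dimension is at least $11d^2/134-Cd$.
\end{abstract}

\maketitle

\section{Introduction}

Fix coprime integers $d\ge1$ and $\chi$, and let $\M=\M_{\PP^2}(d,\chi)$ be the moduli space of stable sheaves on the complex projective plane with Hilbert polynomial $dm+\chi$. It is a fine moduli space, smooth and projective of dimension $d^2+1$ \cite{lepotier}. The dense torus $T\subset\PP^2$ acts on $\M$ by pull-back. Choi and Maican \cite{cm} proved that the fixed locus of $\M_{\PP^2}(4,1)$ is made of $180$ points and $6$ projective lines. The purpose of this paper is to describe $\M^T$ for all $d$ and $\chi$.

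Our main result concerns its dimension. Let $\delta\in[0,d/2]$ be the distance from $\chi$ to $d\ZZ$.

\begin{theorem}\label{dimension}
There is a constant $C$ such that the following hold for all coprime $d$ and $\chi$.
\begin{enumerate}
\item[(i)] $\dim\M^T\le\lfloor d^2/12\rfloor$.
\item[(ii)] If $\delta\ge d/10+C$, then $\dim\M^T=\lfloor d^2/12\rfloor$.
\item[(iii)] In all cases
\[
\dim\M^T\ \ge\ \frac{d^2}{12}-\frac{\max(d-10\delta,0)^2}{804}-Cd\ \ge\ \frac{11}{134}\,d^2-Cd .
\]
\end{enumerate}
\end{theorem}

For every $d$ there is a $\chi$ prime to $d$ with $\delta\ge d/2-2$. Hence the bound in (i) is attained for all large $d$. We have not optimized $C$, and we do not determine the exact dimension when $\delta<d/10+C$. In that range, which includes $\chi=1$, our lower bound is asymptotically at least $66/67$ of the upper bound.

The second result describes the individual components. For a class $\gamma$ in the equivariant Grothendieck group $K=K^T(\PP^2)$, let $Z_\gamma\subset\M^T$ be the set of sheaves that admit an equivariant structure of class $\gamma$. Define a bilinear form on $K$ by
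\[
B(\F,\G)=-\sum_i(-1)^i\dim\Ext^i(\F,\G)^T .
\]

\begin{theorem}\label{components}
The connected components of $\M^T$ are the non-empty sets $Z_\gamma$, where $\gamma$ is taken up to twist by a character. The component $Z_\gamma$ is a smooth, projective, stably rational variety of dimension $1+B(\gamma,\gamma)$. Its integral homology is torsion-free and generated by algebraic cycles, so $h^{pq}(Z_\gamma)=0$ for $p\neq q$. Its Poincar\'e polynomial is the finite sum \eqref{poincare}, and this sum vanishes exactly when $Z_\gamma$ is empty.
\end{theorem}

As far as we know, the components of $\M^T$ had been determined only for $d\le5$. They are points when $d\le 3$. After the case $d=4$ of \cite{cm}, Maican treated $d=5$ in \cite{maican51,maican53}. For instance, the fixed locus of $\M_{\PP^2}(5,1)$ has $1407$ points, $132$ lines and $6$ copies of $\PP^1\times\PP^1$; see also \cite{yuan}. In all these cases the dimension equals $\lfloor d^2/12\rfloor$. In general, Kool \cite{kool} describes fixed sheaves by linear algebra data, and Weist \cite{weist} studies when Kronecker moduli spaces have fixed components of positive dimension. The homology of $\M$ itself is by now known for all $d$. It is torsion-free by Markman \cite{markman}, and its ranks can be computed as in \cite{bousseau,guowu}.

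Section \ref{review} fixes the notation. Theorem \ref{components} is proved in Section \ref{locus1} by adapting known techniques to equivariant sheaves: the diagonal argument of \cite{mukai,es,markman}, Reineke's solution of the Harder--Narasimhan recursion \cite{reineke}, and the double dimensional reduction of Mozgovoy and Pioline \cite{mp}.

In Section \ref{tangent} we prove the upper bound. The idea is to count the tangent vectors fixed by a certain subgroup of $T$ of order $12$. The dimension of this space is $1+d^2/12$ minus a sum of squares. (Cao \cite{cao} uses a different sum of squares, for a related equivariant Euler form, in a problem on Calabi--Yau fourfolds.) In Section \ref{locus2} we exhibit classes for which the squares are as small as possible. We prove that these classes contain stable sheaves by studying the Harder--Narasimhan filtration of a general sheaf, a method due to Dr\'ezet and Le Potier \cite{dlp}.

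\section{A review of equivariant sheaves}\label{review}

Throughout, $\{i,j,k\}=\{0,1,2\}$, and $\iv{P}$ is $1$ or $0$ according as $P$ is true or false. Let $L_i=\{x_i=0\}$ be the coordinate lines and $e_0,e_1,e_2$ the standard basis of $\ZZ^3$. For $m\in\ZZ^3$ put $|m|=m_0+m_1+m_2$ and $\OO(m)=\OO(\sum m_iL_i)$, with its natural linearization. We write $x^m\in K$ for the class of $\OO(-m)$. The characters of $T$ are the $x^w$ with $|w|=0$, and the canonical bundle $\omega$ has class $x^{(1,1,1)}$.

Let $\F$ be a pure one-dimensional equivariant sheaf. As in \cite{kool,cm}, consider its weight spaces
\[
F_{ij}(m_i,m_j)=\Gamma(\{x_k\ne0\},\F(m))^T,\qquad F_i(m_i)=\Gamma(\{x_jx_k\ne0\},\F(m))^T .
\]
Their dimensions $h_{ij}(a,b)=h_{ji}(b,a)$ and $h_i(a)$ form the \emph{diagram} of $\F$. They are linear functions of the class $\gamma$ of $\F$. The multiplicity of $\F$ along $L_i$ is $d_i=\sum_ah_i(a)$. By purity, the restriction map
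\begin{equation}\label{inj}
F_{ij}(a,b)\longrightarrow F_i(a)\oplus F_j(b)
\end{equation}
is injective. By the \v Cech complex, the invariant part of the Euler characteristic of $\F(m)$ is
\[
H_\gamma(m):=-B(x^m,\gamma)=\sum_{i<j}h_{ij}(m_i,m_j)-\sum_ih_i(m_i).
\]
By Beilinson's theorem $H_\gamma$ determines $\gamma$. So the diagram and the class determine each other.

The \emph{line sheaf} $\ell_i(m)=\OO_{L_i}(-m)$ has class $x^m-x^{m+e_i}$ and Euler characteristic $1-|m|$. The non-zero entries of its diagram are given by $h_i(a)=\iv{a=m_i}$ and $h_{ij}(a,b)=\iv{a=m_i,\ b\ge m_j}$ for $j\ne i$. Saturating a local eigensection killed by the equation of some $L_i$, and continuing with the quotient, we see that $\F$ is an iterated extension of line sheaves. We have
\begin{equation}\label{Bline}
B(\ell_i(m),\gamma)=H_\gamma(m+e_i)-H_\gamma(m).
\end{equation}
In particular,
\begin{align}
B(\ell_i(m),\ell_j(m'))&=\iv{m'_i=m_i+1,\ m'_j=m_j},\label{cross}\\
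B(\ell_i(m),\ell_i(m'))&=\big(\iv{m'_i=m_i+1}-\iv{m'_i=m_i}\big)\big(\iv{m'_j\le m_j}+\iv{m'_k\le m_k}-1\big).\label{same}
\end{align}
Put $f_{ij}(a,b)=h_{ij}(a,b)-h_{ij}(a-1,b)-h_{ij}(a,b-1)+h_{ij}(a-1,b-1)$. If $\gamma$ and $\gamma'$ have diagrams $h$ and $h'$, then
\begin{equation}\label{Bgeneral}
B(\gamma,\gamma')=\sum_{i,a}h_i(a)\big(h'_i(a+1)-h'_i(a)\big)+\sum_{i<j}\sum_{a,b}f_{ij}(a,b)\big(h'_i(a)+h'_j(b)-h'_{ij}(a,b)\big).
\end{equation}
Indeed, both sides are linear in $\gamma$, and for a line sheaf this is \eqref{Bline}.

The slope $\mu$ is the Euler characteristic divided by the multiplicity. The Harder--Narasimhan filtration of an equivariant sheaf is equivariant, being unique. A semi-stable equivariant sheaf has an equivariant filtration with stable factors, by Borel's fixed point theorem applied to Quot schemes.

\begin{lemma}\label{positive}
Let $\F,\G$ be stable equivariant sheaves with $0\le\mu(\F)-\mu(\G)\le3$. If $\G$ is not equivariantly isomorphic to $\F$ or to $\F\otimes\omega$, then $B(\F,\G)\ge0$.
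\end{lemma}

\begin{proof}
By stability, the spaces $\Hom(\F,\G)$ and $\Ext^2(\F,\G)=\Hom(\G,\F\otimes\omega)^*$ have no non-zero invariants.
\end{proof}

If $\F$ is stable of class $\gamma$, the tangent space of $\M$ at $[\F]$ is $\Ext^1(\F,\F)$. Its weight spaces have dimensions
\begin{equation}\label{weights}
\iv{w=0}+B(\gamma,x^w\gamma),\qquad |w|=0 .
\end{equation}
In particular, the smooth variety $\M^T$ has dimension $1+B(\gamma,\gamma)$ at $[\F]$.

Finally, twisting and duality \cite{duality} give $T$-equivariant isomorphisms of $\M$ with $\M_{\PP^2}(d,\chi+d)$ and with $\M_{\PP^2}(d,-\chi)$.

\section{Torus fixed locus I: the components}\label{locus1}

Theorem \ref{components} is the union of Propositions \ref{connected} and \ref{formula}.

\subsection{Connectedness and integral homology}

\begin{proposition}\label{connected}
The components of $\M^T$ are the non-empty sets $Z_\gamma$. They are stably rational, and their integral cohomology is torsion-free and algebraic.
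\end{proposition}

\begin{proof}
Let $Z$ be a component and $\mathcal U$ a universal sheaf on $Z\times\PP^2$. For $t\in T$ the sheaves $t^*\mathcal U$ and $\mathcal U$ differ by a line bundle on $Z$. This bundle is trivial, because a morphism from $T$ to an abelian variety is constant. The pairs $(t,\ t^*\mathcal U\simeq\mathcal U)$ therefore form an extension of $T$ by $\CC^*$. Such an extension splits, so $\mathcal U$ is equivariant and its fibres have a constant class $\gamma$. Two equivariant structures on a stable sheaf differ by a character. Hence each $Z_\gamma$ is a union of components, all of dimension $n=1+B(\gamma,\gamma)$, and it carries a universal family of class $\gamma$.

On $Z_\gamma\times Z_\gamma$ take the invariant part of the relative $R\Hom$ between the two universal families. As $\Ext^2$ vanishes on all fibres, it is represented by a map of vector bundles $\phi\colon E^0\to E^1$. The class $\xi=[E^1]-[E^0]$ has rank $n-1$. The map $\phi$ is injective on fibres away from the diagonal $\Delta$ and has one-dimensional kernel along $\Delta$. Its normal derivative along $\Delta$ is the Kodaira--Spencer isomorphism, so the degeneracy scheme is the reduced diagonal. Porteous' formula gives $c_n(\xi)=[\Delta]$.

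Suppose that $z\in Z$ and $z'\in Z'$ lie on different components of $Z_\gamma$. The two sheaves have the same class in $K$, so the restrictions of $\xi$ to $Z\times\{z\}$ and $Z\times\{z'\}$ agree in $K(Z)$. For the first, $c_n$ is the class of a point. The second is the class of a vector bundle of rank $n-1$. This is a contradiction, so $Z_\gamma=Z$.

Since $K^T(Z\times\PP^2)=K(Z)\otimes K$, the class $\xi$ is a sum of external tensor products. Thus $[\Delta]=\sum a_l\times b_l$ with integral algebraic classes $a_l,b_l$. Every $y\in H^*(Z,\ZZ)$ then equals $\sum(\int ya_l)\,b_l$. So $y$ is algebraic, and it vanishes if it is torsion.

Let $\F$ be the sheaf at the generic point of $Z$. Its $\ZZ^3$-graded module of sections has depth $2$, so there is a resolution $0\to P_1\to P_0\to\F\to0$ by sums of bundles $\OO(m)$. Let $W\subset\Hom(P_1,P_0)^T$ be the open set of injective maps with stable cokernel. The generic fibre of $W\to Z$ parametrizes surjections $\pi\colon P_0\to\F$ up to scalars, together with an isomorphism $P_1\simeq\ker\pi$. For such $\pi$ the map $\Hom(P_1,P_0)^T\to\Hom(P_1,\F)^T$ is onto, since $\Ext^1(P_1,P_1)=0$. The generic fibre is therefore a non-empty open subset of a vector bundle over an open subset of $\PP(\Hom(P_0,\F)^T)$. So $W$ is birational to the product of $Z$ and an affine space.
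\end{proof}

\subsection{The Poincar\'e polynomials}

In this subsection we twist so that $\chi>d(d+2)/2$. Let $I=\{m\in\ZZ^3\mid -2\le|m|\le0\}$. The map $\gamma\mapsto H_\gamma|_I$ identifies $K$ with the group of finitely supported functions $n\colon I\to\ZZ$. Write $n^{(a)}=\sum_{|m|=-a}n_m$. For non-zero $n,n'\ge0$, extended by zero outside $I$, put
\[
\theta(n)=\frac{n^{(2)}-n^{(0)}}{n^{(2)}+7n^{(1)}+n^{(0)}},\qquad
\langle n,n'\rangle=\sum_mn_m\Big(n'_m-\sum_in'_{m+e_i}+\sum_{i<j}n'_{m+e_i+e_j}\Big).
\]

The set $I$ maps bijectively onto $\Gamma=\ZZ^3/\ZZ(1,1,1)$. Let $\bar n$ be the function on $\Gamma$ that corresponds to $n$, and put
\[
b_1(n)=\sum_{|m|=0}\sum_i\bar n_m\bar n_{m+e_i},\qquad b_2(n)=\sum_{m\in\Gamma}\bar n_m\bar n_{m+e_2}.
\]
A \emph{string} is a subset $S(m,l)=\{m,m+e_0,\dots,m+(l-1)e_0\}$ of $\Gamma$, with $l\ge1$. We put $[S(m,l),S(m',l')]=1$ if $m=m'+ae_0$ with $0\le a<l'\le a+l$, and $0$ otherwise. Define
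\[
a_n(q)=q^{\,b_2(n)-b_1(n)}\sum_c\frac{q^{\sum_{S,S'}c_Sc_{S'}([S+e_1,S']-[S,S'])}}{\prod_S\prod_{l=1}^{c_S}(1-q^{-l})}.
\]
The sum runs over the families of integers $c_S\ge0$, indexed by strings, with $\sum_{S\ni m}c_S=\bar n_m$ for all $m$.

\begin{proposition}\label{formula}
Let $\gamma\in K$ have Hilbert polynomial $dm+\chi$ and let $n=H_\gamma|_I$. If $n$ takes a negative value, then $Z_\gamma$ is empty. Otherwise
\begin{equation}\label{poincare}
\sum_p \operatorname{rank}H_{2p}(Z_\gamma,\ZZ)\,q^p=(q-1)\sum(-1)^{l-1}q^{-\sum_{a<b}\langle n^b,n^a\rangle}a_{n^1}(q)\cdots a_{n^l}(q).
\end{equation}
The sum runs over the ordered decompositions $n=n^1+\dots+n^l$ into non-zero non-negative functions such that $\theta(n^1+\dots+n^a)>\theta(n)$ for all $a<l$.
\end{proposition}

\begin{proof}
We use the standard Bridgeland stability conditions $\sigma_{s,t}$ on $\PP^2$, $t>0$, with central charge $\mathcal Z=-\int e^{-(s+\sqrt{-1}\,t)H}\operatorname{ch}$. We need three facts about them.
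\begin{enumerate}
\item[(a)] Line bundles are stable \cite{abch}.
\item[(b)] The walls for the Hilbert polynomial $dm+\chi$ are semicircles centred at $s=\chi/d-3/2$. Outside the largest one, the semi-stable objects of the heart are the semi-stable sheaves \cite{martinez,ms}.
\item[(c)] If $E',E''$ are semi-stable and $E'$ has the strictly larger phase, then $\Ext^2(E'',E')=0$ \cite[Proposition 3.4]{fllq}.
\end{enumerate}
A wall in (b) comes from a subobject of rank $r\ne0$ that satisfies $0\le c_1-rs\le d$ along the whole wall. Its radius is thus at most $d/2$. By our assumption on $\chi$, the point $(s,t)=(-1/2,1/6)$ lies outside all walls. We work at this point.

The functor $E\mapsto\bigoplus_{a=0}^2R\Gamma(E(-a))$ identifies the representations of the Beilinson quiver, with its commutation relations, with a heart $\mathcal B$ in the derived category. The simple objects of $\mathcal B$ are $\OO$, $\Omega^1(1)[1]$ and $\OO(-1)[2]$. Their central charges are $-\frac19+\frac{\sqrt{-1}}{12}$, $-\frac79$ and $-\frac19-\frac{\sqrt{-1}}{12}$. They are semi-stable with phases in $(\frac12,\frac32)$. For $\Omega^1(1)[1]$ this holds because it lies in the tilted heart and has real central charge. Hence $\mathcal B$ is the heart of phases $(\frac12,\frac32]$, and on it the phase is an increasing function of $\theta$.

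Let $R_n$ be the variety of maps $x_i\colon\CC^{n_m}\to\CC^{n_{m+e_i}}$, for $m,m+e_i\in I$, that satisfy the commutation relations. Put $G_n=\prod\operatorname{GL}(n_m)$. By (b), an equivariant stable sheaf of class $\gamma$ is the same as a $\theta$-semi-stable graded representation of dimension $n$. This proves the first assertion. It also shows that the semi-stable locus of $R_n$ is a principal $G_n/\CC^*$-bundle over $Z_\gamma$, which is Zariski locally trivial because there is a universal family.

We now take virtual Poincar\'e polynomials, with $q$ standing for the affine line. Let $\mathsf a_n=[R_n]/[G_n]$ and $\mathsf s_n=[R_n^{ss}]/[G_n]$. The Euler form of graded representations is $\langle\ ,\ \rangle$. By (c), the Harder--Narasimhan stratification gives
\[
\mathsf a_n=\sum_{\substack{n^1+\dots+n^l=n\\ \theta(n^1)>\dots>\theta(n^l)}}q^{-\sum_{a<b}\langle n^b,n^a\rangle}\,\mathsf s_{n^1}\cdots\mathsf s_{n^l},
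\]
just as for a quiver without relations. The formal solution of this recursion \cite[Section 5]{reineke} is \eqref{poincare}, with $\mathsf a_n$ in place of $a_n$.

It remains to prove that $\mathsf a_n=a_n$. By Katz's theorem on varieties with polynomial point count \cite{katz}, we may count points over $\mathbb F_q$. Let $\psi$ be a non-trivial additive character. Sum $\psi(\operatorname{tr}(x_2[x_0,x_1]))$ over all operators $x_i$ of degree $e_i$ on a $\Gamma$-graded space of dimension $\bar n$. If we first sum over the blocks that start in a degree $m\in I$ with $|m|=0$, we get $q^{b_1(n)}|R_n|$. If we first sum over $x_2$, we get $q^{b_2(n)}$ times the number of commuting pairs $(x_0,x_1)$.

The orbits of $x_0$ correspond to the families $c$, by the graded Jordan decomposition. The number $[S,S']$ is the dimension of the space of graded homomorphisms between two Jordan blocks. So the stabilizer of $x_0$ has order $q^{\sum c_Sc_{S'}[S,S']}\prod_S\prod_{l\le c_S}(1-q^{-l})$, and there are $q^{\sum c_Sc_{S'}[S+e_1,S']}$ choices for $x_1$. This gives $|R_n|/|G_n|=a_n(q)$.
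\end{proof}

A stable representation has connected support. Up to translation, only finitely many $n$ need therefore be tested, and \eqref{poincare} lists all the components of $\M^T$. Their tangent weights are given by \eqref{weights}.

\section{Torus representation of the tangent spaces}\label{tangent}

Consider the lattice
\[
\Lambda=\{w\in\ZZ^3\mid |w|=0,\ w_0\equiv w_1\equiv w_2 \bmod 6\}.
\]
It has index $12$ in the character lattice, so it is the group of characters that are trivial on a subgroup of $T$ of order $12$. The projection $w\mapsto(w_i,w_j)$ identifies $\Lambda$ with the pairs of even integers that are congruent modulo $6$. We will compute the sum of the numbers \eqref{weights} over $\Lambda$.

Let $\gamma$ be an integral combination of line sheaves. Let $d_i^+$ and $d_i^-$ be the sums of the $h_i(a)$ over even and over odd $a$. Denote by $\epsilon_c$, $c\in\ZZ/6$, the standard basis of $\ZZ^6$, and put
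\[
D_{ij}(c)=\sum_{a-b=c}h_{ij}(a,b),\qquad g_{ij}=\sum_{c\in\ZZ}\big(D_{ij}(c)-D_{ij}(c+1)\big)\epsilon_c .
\]
On line sheaves we find
\begin{equation}\label{gline}
g_{ij}(\ell_i(m))=\epsilon_{m_i-m_j},\qquad g_{ij}(\ell_j(m))=-\epsilon_{m_i-m_j-1},\qquad g_{ij}(\ell_k(m))=0 .
\end{equation}
The entries of $g_{ij}$ add up to $d_i-d_j$, and $g_{ji}$ is a signed permutation of $g_{ij}$.

\begin{proposition}\label{identity}
We have
\[
\sum_{w\in\Lambda}B(\gamma,x^w\gamma)=\sum_id_i^+d_i^--\frac12\sum_{i<j}\|g_{ij}\|^2=\frac{(d_0+d_1+d_2)^2-\Sigma(\gamma)}{12},
\]
where
\[
\Sigma(\gamma)=3\sum_i(d_i^+-d_i^-)^2+\sum_{i<j}\sigma_{ij},\qquad \sigma_{ij}=6\|g_{ij}\|^2-(d_i-d_j)^2 .
\]
\end{proposition}

\begin{proof}
The second equality follows from $3\sum d_i^2-\sum_{i<j}(d_i-d_j)^2=(\sum d_i)^2$. The first is an equality of quadratic forms, so we compare their polarizations on two line sheaves $\ell=\ell_i(m)$ and $\ell'$. On the left we get
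\[
X=\sum_{w\in\Lambda}\big(B(\ell,x^w\ell')+B(\ell',x^w\ell)\big).
\]

Let $\ell'=\ell_j(m')$, and put $(a,b)=(m'_i-m_i-1,\,m'_j-m_j)$. By \eqref{cross}, $X$ counts how many of $(a,b)$ and $(a+1,b+1)$ lie in the projection of $\Lambda$. Thus $X=\iv{a\equiv b\bmod6}=-g_{ij}(\ell)\cdot g_{ij}(\ell')$, as required.

Let $\ell'=\ell_i(m')$. Both sides are unchanged when $m'$ is translated by $\Lambda$, so we may assume $m'_i-m_i\in\{0,1\}$. Put $b=m_j-m'_j$ and $c=m_k-m'_k$. The elements of $\Lambda$ with $w_i=0$ are the multiples of $6(e_j-e_k)$, and
\[
N(b,c):=\sum_{n\in\ZZ}\big(\iv{6n\le b}+\iv{-6n\le c}-1\big)=\lfloor b/6\rfloor+\lfloor c/6\rfloor+1 .
\]
If $m'_i=m_i$, then \eqref{same} gives
\[
X=-N(b,c)-N(-b,-c)=-\iv{6\mid b}-\iv{6\mid c}.
\]
If $m'_i=m_i+1$, we also use the element $(w_i,w_j,w_k)=(2,2,-4)$ of $\Lambda$ and get
\[
X=N(b,c)+N(-b-2,\,4-c)=1-\iv{6\mid b+1}-\iv{6\mid c+1}.
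\]
By \eqref{gline}, these are the values of the polarization of the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}(i)]
Let $\gamma$ be the class of a fixed sheaf. By \eqref{weights}, the terms with $w\ne0$ in Proposition \ref{identity} are non-negative. Hence
\[
\dim Z_\gamma\le1+\frac{d^2-\Sigma(\gamma)}{12},
\]
and it suffices to show that $\Sigma(\gamma)\ge12$.

By the Cauchy--Schwarz inequality $\sigma_{ij}\ge0$, with equality only if all entries of $g_{ij}$ are equal. Let $s\in\{0,\dots,5\}$ be the residue of $d_i-d_j$ modulo $6$. As $\|g_{ij}\|^2\equiv s\bmod2$, we have $\sigma_{ij}\equiv s(6-s)\bmod12$, and therefore $\sigma_{ij}\ge s(6-s)$.

Suppose $\Sigma(\gamma)<12$. If the $d_i$ did not all have the same parity, we would have $\Sigma\ge3+5+5$. So they have the same parity. If they were not all congruent modulo $3$, we would then have $\Sigma\ge8+8$. So they are congruent modulo $6$. It follows that $3\mid d$ and that each $\sigma_{ij}$ is a multiple of $12$, hence zero.

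Define $\pi\colon\ZZ^6\to\ZZ/3$ by $\pi(\epsilon_c)=c$. It kills the vectors with equal entries, so it kills every $g_{ij}(\gamma)$. By \eqref{gline}, the linear function $\pi(g_{01})+\pi(g_{12})+\pi(g_{20})$ takes the value $2m_i-m_j-m_k+1\equiv1-|m|$ on $\ell_i(m)$. It is thus the Euler characteristic modulo $3$. We conclude that $3\mid\chi$, contrary to $\gcd(d,\chi)=1$.
\end{proof}

\section{Torus fixed locus II: components of large dimension}\label{locus2}

For a sheaf $\G$ of multiplicity $r$ put $\kappa=\chi(\G(2))$ and $\nu=\kappa/r=\mu+2$. Thus $\nu(\ell_i(m))=3-|m|$. By twisting and duality, it suffices to construct stable sheaves with $r=d$ and $\kappa=-\delta$. After enlarging $C$, we may assume that $d$ is large. Then
\[
\nu_0=-\delta/d\in(-\tfrac12,0).
\]

\subsection{Narrow sheaves}

Call a pure equivariant sheaf \emph{narrow} if it satisfies the following conditions:
\begin{itemize}
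\item $h_i(a)=0$ for $a\notin\{0,1,2\}$;
\item $h_{ij}(a,b)=0$ if $a<0$, or $b<0$, or $a=b=0$;
\item $h_{ij}(a,b)=h_i(a)+h_j(b)$ if $a,b\ge0$ and $a+b\ge3$.
\end{itemize}
Since \eqref{inj} is injective, saturated equivariant subsheaves and pure equivariant quotients of a narrow sheaf are narrow. The class of a narrow sheaf is determined by the $24$ \emph{coordinates} $h_i(a)$, $h_{ij}(1,0)$, $h_{ij}(2,0)$, $h_{ij}(1,1)$, all of which lie in $[0,r]$.

The line sheaf $\ell_i(m)$ is narrow exactly when $m\ge0$, $m_i\le2$ and $1\le m_i+m_j\le3$ for both $j\ne i$. These sheaves span the whole lattice $\ZZ^{24}$ of coordinates. We call the elements of this lattice, and of its real span, \emph{narrow classes}.

For a narrow class and $c=0,1,2$, the differences $\alpha^c_{ij}=D_{ij}(c)-D_{ij}(c+1)$ are
\begin{gather*}
\alpha^0_{ij}=h_{ij}(1,1)-h_{ij}(1,0)-h_j(1),\qquad
\alpha^1_{ij}=h_{ij}(1,0)+h_i(2)-h_{ij}(2,0),\\
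\alpha^2_{ij}=h_{ij}(2,0)-h_j(0).
\end{gather*}
We have $g_{ij}=\sum_{c=0}^2(\alpha^c_{ij}\epsilon_c-\alpha^c_{ji}\epsilon_{-1-c})$. Introduce the sums
\[
r_a=\sum_ih_i(a),\qquad u=\sum_{i\ne j}h_{ij}(1,0),\qquad v=\sum_{i<j}h_{ij}(1,1),\qquad A_c=\sum_{i\ne j}\alpha^c_{ij},
\]
and put $\rho=r_1-r_0-r_2$ and $A=(\rho,A_0,A_1)$. Then $r=r_0+r_1+r_2$. Checking on line sheaves gives $\kappa=u+v-r_0-2r_1-r_2+A_2$. We will mostly have $A_2=0$, in which case
\begin{equation}\label{change}
\kappa=u+v-r_0-2r_1-r_2,\qquad A_0=2v-u-2r_1,\qquad A_1=u+2r_2-2r_0 .
\end{equation}

A narrow class is \emph{symmetric} if its coordinates are invariant under permutations of the three lines. A symmetric class with $A_2=0$ is determined by $(r_0,r_1,r_2,u,v)$, or equally by $(r,\kappa,A)$.

\begin{lemma}\label{quadratic}
For a narrow class $\gamma$ we have
\begin{equation}\label{Bnarrow}
B(\gamma,\gamma)=\sum_ih_i(1)\big(h_i(0)+h_i(2)\big)-\frac12\sum_{i\ne j}\sum_{c=0}^2(\alpha^c_{ij})^2 .
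\end{equation}
Moreover $12B(\gamma,\gamma)\le r^2-\|A\|^2$, with equality if $\gamma$ is symmetric and $A_2=0$.
\end{lemma}

\begin{proof}
Let $\ell=\ell_i(m)$ and $\ell'$ be narrow line sheaves with $B(\ell,x^w\ell')\ne0$, where $|w|=0$. We claim that all entries of $w$ lie in $[-3,3]$.

If $\ell'=\ell_j(m')$, then $w_i=m_i+1-m'_i$ and $w_j=m_j-m'_j$ by \eqref{cross}. These lie in $[-2,3]$, and their sum $-w_k$ lies in $[-1,3]$.

If $\ell'=\ell_i(m')$, then $w_i-m_i+m'_i\in\{0,1\}$ by \eqref{same}, so $|w_i|\le 3$. Also, the inequalities $w_j\le m_j-m'_j$ and $w_k\le m_k-m'_k$ both hold or both fail. If they hold, then $w_j\le3$ and $w_j=-w_i-w_k\ge(m'_i+m'_k)-(m_i+m_k)-1\ge-3$. If they fail, the same reasoning gives $-3<w_j<2$. The entry $w_k$ is treated alike.

Every non-zero element of $\Lambda$ has an entry of absolute value at least $4$. So only $w=0$ contributes in Proposition \ref{identity}, which proves \eqref{Bnarrow}.

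The vectors $\sum_c\epsilon_c$ and $\epsilon_c-\epsilon_{-1-c}$, for $c=0,1,2$, are orthogonal. Bessel's inequality gives $\sigma_{ij}\ge3\sum_c(\alpha^c_{ij}+\alpha^c_{ji})^2$. The Cauchy--Schwarz inequality then gives $\Sigma\ge\rho^2+\sum_cA_c^2$. For a symmetric class both steps are equalities.
\end{proof}

Two kinds of narrow line sheaves will play a special role:
\[
\lambda_i=\ell_i(1,1,1),\qquad \lambda'_i=\ell_i(2e_j+2e_k).
\]
By \eqref{Bline} and Serre duality, a narrow class $\gamma$ satisfies
\begin{equation}\label{special}
\begin{aligned}
B(\lambda_i,\gamma)&=r_1+h_i(2)-h_{ij}(1,1)-h_{ik}(1,1),\\
B(\gamma,\lambda'_i)&=h_{ji}(1,0)+h_{ki}(1,0)-h_i(0).
\end{aligned}
\end{equation}

\begin{lemma}\label{tests}
Let $\G$ be a narrow stable sheaf with $-1\le\nu\le1$.
\begin{enumerate}
\item[(a)] If $\nu>-1$, then $A_2\ge0$. If $\nu<0$, then $A_2\le0$.
\item[(b)] If $\nu<0$, $A_2=0$ and $\G$ is not one of the $\lambda'_i$, then
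\[
r_0\le u\le2r_0,\qquad 3u\le2\kappa+2r_0+4r_1+4r_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the triple $(m_i,m_j,m_k)$ and sum $B(\ell_i(m),\G)$ over the six orderings $(i,j,k)$. By \eqref{Bline} we obtain the following values.
\[
\begin{array}{c|c|c|c|c}
(-1,0,2)&(-1,1,1)&(2,0,1)&(1,0,2)&(0,1,2)\\ \hline
A_2&2(u-r_0)&-A_2&2r_0-u+A_2&2v-u+2r_2-A_2
\end{array}
\]
The line sheaves in the first two columns have $\nu=2$, and those in the other three have $\nu=0$. In the second column $\ell_i(m)\otimes\omega=\lambda'_i$. Now apply Lemma \ref{positive}, and eliminate $v$ by \eqref{change}.
\end{proof}

\subsection{A path of symmetric classes}

Consider the real symmetric classes with $A_2=0$ whose vectors $(r_0,r_1,r_2,u,v)$ are
\[
P_1=(2,3,1,2,4),\qquad P_2=(4,5,1,6,8),\qquad P_3=(27,35,5,47,55).
\]
They have $(r,\kappa)=(6,-3)$, $(10,-1)$ and $(67,0)$. The vector $A$ vanishes on $P_1$ and $P_2$, and equals $(3,-7,3)$ on $P_3$. Let $p_s=P_s/r(P_s)$, and let $p$ be the point with $\kappa(p)=\nu_0$ on the broken line $p_1p_2p_3$. By Lemma \ref{quadratic},
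\begin{equation}\label{Bp}
12B(p,p)=1-\frac{\max(1+10\nu_0,0)^2}{67}.
\end{equation}

Let $\gamma,\gamma'$ be narrow classes with $A_2=0$, one of which is symmetric. Then \eqref{Bgeneral} becomes
\begin{multline}\label{Bsym}
6B(\gamma,\gamma')=u(2r'_0+2r'_1-u')+2(2r_0-u)r'_2+2(v-u)(2r'_1-v')\\
+2(r_0r'_1+r_1r'_2-r_0r'_0-r_1r'_1-r_2r'_2).
\end{multline}
Using \eqref{change}, we obtain the following coefficients with respect to $(r,\kappa,\rho,A_0,A_1)$.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c}
s&12B(\gamma,p_s)&12B(p_s,\gamma)\\ \hline
1&\frac13(5,4,-1,0,-2)&\frac13(1,-4,1,0,2)\\
2&\frac1{15}(17,20,-9,-4,-6)&\frac1{15}(13,-20,9,4,6)\\
3&\frac1{201}(203,254,-129,-37,-69)&\frac1{201}(199,-254,111,79,51)
\end{array}
\]

\begin{lemma}\label{linear}
Let $\G$ be a narrow sheaf with $A_2=0$. If $\nu\ge\nu_0$, then
\[
12B(\G,p)\ge0.99\,r-0.77\,\|A\|.
\]
If $\nu\le\nu_0$, the same bound holds for $12B(p,\G)$.
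\end{lemma}

\begin{proof}
In each entry of the table, the last three coefficients form a vector of squared length at most $133/225<0.77^2$. The same is then true for convex combinations. It remains to bound the terms in $r$ and $\kappa$. In view of the sign of the coefficient of $\kappa$, we may replace $\kappa$ by $\nu_0r$.

If $p$ lies between $p_1$ and $p_2$, these terms add up to $r$. If $p=tp_2+(1-t)p_3$, then $\nu_0=-t/10$, and the coefficient of $\kappa$ has absolute value between $5/4$ and $4/3$. In the two cases we get at least $r$ times
\[
\Big(\frac{17}{15}-\frac2{15}\Big)t+\frac{203}{201}(1-t),\qquad\text{respectively}\qquad\Big(\frac{13}{15}+\frac18\Big)t+\frac{199}{201}(1-t).
\]
Both numbers exceed $0.99$.
\end{proof}

\begin{lemma}\label{stablefactor}
There is $\varepsilon>0$, independent of $\nu_0$, such that every narrow stable sheaf $\G$ with $A_2=0$ has the following properties.
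\begin{enumerate}
\item[(a)] If $\nu_0<\nu\le1$, then $B(\G,p)\ge\varepsilon r$, or the class of $\G$ is a sum of classes $\lambda_i$.
\item[(b)] If $-1\le\nu<\nu_0$, then $B(p,\G)\ge\varepsilon r$, or $\G$ is one of the $\lambda'_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $B(\G,\G)\ge-1$, Lemma \ref{quadratic} gives $\|A\|^2\le r^2+12$. If $r\ge5$, then $\|A\|\le1.22\,r$, and the bound of Lemma \ref{linear} is at least $0.05\,r$.

Assume $r\le4$. There are finitely many such classes. So it suffices to prove strict positivity at the vertices of the part of the broken line on which $p$ can lie.

(a) By \eqref{Bsym} and \eqref{change},
\begin{align*}
3B(\G,P_1)&=2\kappa+5r_0+2r_1+r_2-u,\\
3B(\G,P_2)&=2\kappa+5r_0+r_2+u,\\
6B(\G,P_3)&=30\kappa+66r_0+20r_2+7u .
\end{align*}
Suppose $\kappa\ge0$. The last two expressions are positive unless $\kappa=r_0=r_2=u=0$. In that case $v=2r_1$, so $h_{ij}(1,1)=h_i(1)+h_j(1)$ for all $i\ne j$, and the class of $\G$ is $\sum h_i(1)\lambda_i$.

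By \eqref{inj} we have $u\le2r_0+2r_1$. So the first expression is positive unless $\kappa=r_0=r_2=0$ and $u=2r_1$, which forces $v=0$. But then the weight space at $(1,0)$ surjects onto $F_i(1)$. This map factors through the weight space at $(1,1)$, which is zero. Hence $r=0$, a contradiction.

Suppose $\kappa<0$. As $\nu>-1/2$, we have $\kappa=-1$ and $r\in\{3,4\}$. Thus $\nu_0<-1/4$, and $p$ lies between $p_1$ and $(P_1+P_2)/16$. Lemma \ref{tests} gives $u\le2r_0$. Therefore $3B(\G,P_1)\ge r-2>0$ and $3B(\G,P_1+P_2)\ge2r-4>0$.

(b) Here $\kappa\le-1$. Assume that $\G$ is not one of the $\lambda'_i$. Lemma \ref{tests}(b) implies
\[
r_0\le u\le2\kappa+4(r_1+r_2).
\]
Hence $r_1+r_2\ge1$, and $r_0\le2$ because $r\le4$. It follows that
\begin{align*}
3B(P_1,\G)&=-2\kappa+u-2r_0+r_1+2r_2\ge3-r_0>0,\\
3B(P_2,\G)&=-2\kappa-u+5r_1+4r_2\ge-4\kappa>0,\\
6B(P_3,\G)&=-16\kappa+24r_0+78r_1+58r_2-31u>0 .
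\end{align*}
In the last line we used $33u\le22\kappa+22r_0+44r_1+44r_2$, again from Lemma \ref{tests}(b).
\end{proof}

\subsection{Existence of stable sheaves}

\begin{proposition}\label{existence}
For every $C_0$ there is $d_0$ with the following property. Let $d\ge d_0$ and let $\gamma$ be an integral narrow class with $r=d$ and $\kappa=-\delta$. Assume that
\begin{enumerate}
\item[(a)] all $\alpha^2_{ij}$ vanish;
\item[(b)] each coordinate of $\gamma-dp$ has absolute value at most $C_0$;
\item[(c)] $B(\lambda_i,\gamma)\ge0$ and $B(\gamma,\lambda'_i)\ge0$ for all $i$.
\end{enumerate}
Then $\gamma$ is the class of a stable sheaf.
\end{proposition}

\begin{proof}
\emph{Step 1: a split sheaf of class $\gamma$.} Each $P_s$ satisfies the strict inequalities $r_2>0$, $0<u<2r_0$ and $r_1<v<2r_1$. By (b), for large $d$ we therefore have $h_i(2)\ge0$ and $0\le h_{ji}(1,0)\le h_i(0)$. We can also write $h_{ij}(1,1)=n_{ij}+n_{ji}$ with integers $h_i(1)/2\le n_{ij}\le h_i(1)$. For each $i$ take the following line sheaves $\ell_i(m)$, all with $m_j,m_k\in\{1,2\}$:
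\begin{itemize}
\item $h_i(0)$ sheaves with $m_i=0$, of which $h_{ji}(1,0)$ have $m_j=1$, for each $j\neq i$;
\item $h_i(1)$ sheaves with $m_i=1$, of which $n_{ij}$ have $m_j=1$, for each $j\ne i$, and none has $m_j=m_k=2$;
\item $h_i(2)$ sheaves with $m_i=2$ and $m_j=m_k=1$.
\end{itemize}
Their direct sum $\F_0$ has class $\gamma$. Its summands have $-1\le\nu\le1$, and its restriction maps $F_{ij}(2,0)\to F_j(0)$ are bijective.

\emph{Step 2: a general deformation.} By Serre duality, $\Ext^2$ vanishes between any two sheaves whose Harder--Narasimhan factors have $-1\le\nu\le1$. Hence, for $n\gg0$, the Quot scheme of $H^0(\F_0(n))\otimes\OO(-n)$ is smooth at $\F_0$. A small neighbourhood $S$ of $\F_0$ in its $T$-fixed locus is smooth and irreducible. It parametrizes equivariant sheaves $\F$ of class $\gamma$, and the Kodaira--Spencer map is onto $\Ext^1(\F,\F)^T$ at every point. After shrinking $S$, all these sheaves are pure, their Harder--Narasimhan factors have $-1\le\nu\le1$, and the maps $F_{ij}(2,0)\to F_j(0)$ are bijective.

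Let $\F$ be a general member. Let $\F'$ be a term of its Harder--Narasimhan filtration, and put $\F''=\F/\F'$. Near $\F$ these filtrations form a flat family, so the map $\Ext^1(\F,\F)^T\to\Ext^1(\F',\F'')^T$ is zero. It is also onto, because $\Ext^2(\F'',\F)=\Ext^2(\F',\F')=0$. Since $\Hom(\F',\F'')$ and $\Ext^2(\F',\F'')$ vanish as well,
\begin{equation}\label{orthogonal}
B(\F',\F'')=0 .
\end{equation}
The maps $F_{ij}(2,0)\to F_j(0)$ are injective for $\F'$ and surjective for $\F''$. Hence
\begin{equation}\label{sign}
A_2(\F')\le0\le A_2(\F'').
\end{equation}

\emph{Step 3: $\F$ is semi-stable.} Suppose it is not. Then the first or the last Harder--Narasimhan factor has multiplicity $r\le d/2$. Call it $\E$. Put $\beta=B(\,\cdot\,,\gamma)$ if $\E$ is the first factor, and $\beta=B(\gamma,\,\cdot\,)$ if it is the last. By \eqref{orthogonal}, $\beta(\E)=B(\E,\E)$.

The stable factors $\G$ of $\E$ are narrow. They have $\nu>\nu_0$ in the first case and $\nu<\nu_0$ in the second. By Lemma \ref{tests}(a) and \eqref{sign}, they all have $A_2=0$.

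By (b), replacing $\gamma$ by $dp$ changes the value of $\beta$ on a narrow sheaf by at most $C_1$ times its multiplicity, where $C_1$ depends only on $C_0$. So for $d\ge C_1/\varepsilon$, Lemma \ref{stablefactor} and (c) give $\beta(\G)\ge0$ for every stable factor $\G$. Thus $B(\E,\E)\ge0$. By Lemma \ref{quadratic}, the number $y=\|A(\E)\|/r$ is at most $1$. For large $d$, Lemmas \ref{quadratic} and \ref{linear} now give
\[
r^2(1-y^2)\ge12B(\E,\E)=12\beta(\E)\ge dr\,(0.98-0.77y)\ge2r^2(0.98-0.77y).
\]
Hence $y^2-1.54y+0.96\le0$, which is impossible. So $\F$ is semi-stable. It is stable because $\gcd(d,\delta)=1$.
\end{proof}

\subsection{Choice of the class}

\begin{proof}[Proof of Theorem \ref{dimension}(ii)]
Write $d=6N+s$ with $0\le s\le5$. Choose $n_i,n'_i\in\{N,N+1\}$ so that the numbers $d_i=n_i+n'_i$ add up to $d$ and differ pairwise by at most $1$. Write $\sum n'_i=3N+b$. If $s=0$, then $b=0$. If $s\ge1$, both values $b=\lceil s/2\rceil-1$ and $b=\lceil s/2\rceil$ can be realized, and we use only these.

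Given an integer $t$, choose integers $h_i(2)$ with sum $t$ that differ pairwise by at most $1$. Put $h_i(1)=n_i$ and $h_i(0)=n'_i-h_i(2)$. A narrow class with these $h_i$ and with $\alpha^2_{ij}=0$ is given by any integers $\alpha^0_{ij},\alpha^1_{ij}$ such that
\[
\alpha^0_{ij}+\alpha^1_{ij}-\alpha^0_{ji}-\alpha^1_{ji}=d_i-d_j .
\]
We take exactly two of them to be $\pm1$ and the others to be zero, as follows. Put $\tau=(A_0+3A_1)/2$.
\begin{itemize}
\item If $3\nmid d$, there are two pairs $(i,j)$ with $d_i-d_j=1$. For each of them take $\alpha^0_{ij}=1$ or $\alpha^0_{ji}=-1$. This gives any $\tau\in\{-1,0,1\}$.
\item If $3\mid d$, take $\alpha^0_{01}=\alpha^0_{10}=\pm1$, which gives $\tau=\pm1$. If $s=0$ we also allow $\alpha^1_{01}=\alpha^0_{10}=\pm1$, which gives $\tau=\pm2$.
\end{itemize}
By \eqref{change}, the resulting class $\gamma$ has
\[
\kappa=3(3N+b)-d-6t+\tau .
\]
We can arrange that $\kappa=-\delta$. First, $\tau$ fixes the residue of $\kappa$ modulo $3$; here we use that $3\nmid\delta$ when $3\mid d$. Next, the parity is fixed by $b$ if $s\ge1$, and by the remaining choice of $\tau$ if $s=0$. Finally we solve for $t$.

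We check the hypotheses of Proposition \ref{existence}. Condition (a) holds by construction. As $\nu_0\le-1/10$, the class $dp$ is the symmetric class with $(r,\kappa)=(d,-\delta)$, $A=0$ and $A_2=0$. The class $\gamma$ has the same $(r,\kappa)$, has bounded $A$, and is at bounded distance from a symmetric class. So (b) holds with an absolute constant $C_0$.

By \eqref{special}, $B(\lambda_i,P_1)=2/3$ and $B(\lambda_i,P_2)=0$. Hence
\begin{equation}\label{threshold}
B(\lambda_i,\gamma)=\frac{10\delta-d}{36}+O(1),
\end{equation}
which is non-negative when $\delta\ge d/10+C$ with $C$ large. Again by \eqref{special},
\[
B(\gamma,\lambda'_i)=n'_i-t+\alpha^1_{ji}+\alpha^1_{ki}.
\]
The inequality $2\kappa+d>0$ reads $12(t-N)<6b-s+2\tau$. If $b\le2$, the right side is at most $11$, so $t\le N$. If $b=3$, it is at most $15$, so $t\le N+1=n'_i$. A negative $\alpha^1$ occurs only when $s=b=0$ and $\tau=-2$, and then $t\le N-1$. In all cases $B(\gamma,\lambda'_i)\ge0$, so (c) holds.

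Thus $Z_\gamma$ is not empty. By \eqref{Bnarrow},
\[
\dim Z_\gamma=1+B(\gamma,\gamma)=\sum_in_in'_i\ge\sum_i\frac{d_i^2-1}4\ge\frac{d^2-9}{12}.
\]
This integer is at least $\lfloor d^2/12\rfloor$, and part (i) gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}(iii)]
Round the coordinates of $dp$ down to integers. This preserves the equalities $h_{ij}(2,0)=h_j(0)$. Change $h_0(1)$, and then $h_{01}(1,1)$, by bounded amounts so that $r=d$ and $\kappa=-\delta$.

The linear forms \eqref{special} are non-negative on $P_1,P_2,P_3$. So on the rounded class they are bounded below by an absolute constant. Now add $n$ to each of the six coordinates $h_{ij}(1,0)$ and subtract $2n$ from each of the three coordinates $h_{ij}(1,1)$. This preserves $r$, $\kappa$ and the $\alpha^2_{ij}$, and it increases the two forms by $4n$ and $2n$. For a suitable absolute $n$ we obtain a class $\gamma$ to which Proposition \ref{existence} applies. Then $\dim Z_\gamma=d^2B(p,p)+O(d)$, and we conclude by \eqref{Bp}.
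\end{proof}

\begin{remark}
Formula \eqref{threshold} explains the threshold $d/10$. When $d-10\delta$ is larger than a constant, the classes used for (ii) have $B(\lambda_i,\gamma)<0$. By Lemma \ref{positive} they then contain no stable sheaf. We do not know whether other classes attain the bound $\lfloor d^2/12\rfloor$ in that range.
\end{remark}

\end{document}
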